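\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Min-Sum Motion Planning for Two Squares in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a polygon with holes of complexity $n$ and two unit-square robots that translate inside it, we study the problem of computing a collision-free motion of minimum total length between two configurations. Agarwal, Halperin, Sharir and Steiger (SODA 2024) gave a $(1+\eps)$-approximation that runs in $\eps^{-O(1)}n^2\log n$ time, close to the $O(n^2)$ bound of Sharir and Sifrony (1991) for finding any motion. We give a deterministic $(1+\eps)$-approximation that runs in $\eps^{-O(1)}n\log n$ time, with no clearance or separation assumptions. In particular, the existence of a motion is decided exactly in $O(n\log n)$ time. The algorithm rests on a structure theorem: up to an additive constant in the cost, the robots only need to interact close to their sources, their targets, and one further point.
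\end{abstract}

\section{Introduction}

Robots that share a workspace must avoid each other as well as the obstacles. Even for two robots this can change the best routes completely, since one robot may have to make a long detour to let the other pass. A basic model for this effect consists of two axis-parallel unit squares $A$ and $B$ that translate in a polygon with holes. A \emph{plan} is a continuous motion in which both squares stay in the polygon and their interiors stay disjoint. Its \emph{cost} is the sum of the Euclidean lengths of the two paths.

\begin{problem}[Min-Sum Motion Planning]\label{prob:minsum}
Given a polygon with holes $W$ of complexity $n$, a source configuration $s=(s_A,s_B)$ and a target configuration $t=(t_A,t_B)$, compute a plan of minimum cost from $s$ to $t$, or report that no plan exists.
\end{problem}

We write $\OPT$ for the minimum cost, and we call the points of $Z_0=\{s_A,s_B,t_A,t_B\}$ the \emph{terminals}.

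For one robot, a shortest path can be found in $O(n\log n)$ time~\cite{HS99}. For two robots, the space of collision-free configurations can have quadratic complexity. In 1991, Sharir and Sifrony~\cite{SS91} showed how to find some plan in $O(n^2)$ time. In 2024, Agarwal, Halperin, Sharir and Steiger~\cite{AHSS24} gave the first approximation scheme for Problem~\ref{prob:minsum}. It runs in $\eps^{-O(1)}n^2\log n$ time, and they note that this nearly matches the best known bound for finding any plan. Their algorithm samples $\eps^{-O(1)}n$ configurations and considers moves between all pairs of them. This leads to the following question.

\begin{problem}\label{prob:question}
Does the second robot have to cost a factor of $n$? Can Problem~\ref{prob:minsum} be approximated in subquadratic time?
\end{problem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
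\hline
Guarantee & Workspace & Length & Running time & Reference\\
\hline\hline
feasibility & any & -- & $O(n^2)$ & \cite{SS91}\\
\hline
$1+\eps$ & any & $L_2$ & $\eps^{-O(1)}n^2\log n$ & \cite{AHSS24}\\
\hline
optimal & rectilinear & $L_1$ & $O(n^4\log n)$ & \cite{ABHSS25}\\
\hline\hline
feasibility & any & -- & $O(n\log n)$ & Theorem~\ref{thm:main}\\
\hline
$1+\eps$ & any & $L_2$ & $\eps^{-O(1)}n\log n$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Results for two unit squares in a workspace of complexity $n$.}
\label{tab:results}
\end{table}

\subsection{Contributions}

We settle Problem~\ref{prob:question} by showing that, for fixed $\eps$, two squares can be handled within the same time bound as one. See Table~\ref{tab:results}.

\begin{theorem}\label{thm:main}
Given an instance of Problem~\ref{prob:minsum} and $0<\eps<1$, one can compute in $O(\eps^{-16}n\log n)$ time a plan of cost at most $(1+\eps)\OPT$, or correctly report that no plan exists. In particular, feasibility can be decided in $O(n\log n)$ time.
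\end{theorem}

Only the cost is approximated. The robots are not shrunk, and the plan that we compare against may touch the obstacles. We have not tried to optimise the exponent of $1/\eps$ or the hidden constants, which are large.

\subsection{Other Related Work}

Agarwal, de Berg, Holmgren, Steiger and Struijs~\cite{ABHSS25} solve the $L_1$ version of Problem~\ref{prob:minsum} exactly in rectilinear workspaces. They also show that minimising the makespan of two squares is NP-hard. For a constant number $k$ of squares, Agarwal, Holmgren and Steiger~\cite{AHS26} give a bicriteria approximation in $n^{O(k)}$ time. A recent preprint of Bandyapadhyay, Lochet, Saurabh and Xue~\cite{BLSX26} announces a fully polynomial approximation scheme for several polygonal robots; its full text was not available to us, so we do not compare running times. If the number of squares is part of the input, feasibility is PSPACE-hard~\cite{SH16}.

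Near-linear algorithms for feasibility are known under realistic input assumptions. Aronov, de Berg, van der Stappen, \v{S}vestka and Vleugels~\cite{ABSSV99} obtain $O(n\log n)$ time for a constant number of bounded-reach robots in a low-density workspace. We make no such assumption, so a single robot may be close to all $n$ vertices at once.

\section{Technical overview}

\subsection{Anchored Plans}

For a set of points $Z$, we call a plan \emph{$(Z,R)$-anchored} if at every time at least one robot is within distance $R$ of $Z$. If $Z$ has constant size, such plans can be searched with a number of single-robot shortest path computations that does not depend on $n$. We show that some plan of cost $\OPT+O(1)$ is anchored at the terminals and at most one \emph{swap site}, a point where the robots can exchange positions at constant cost.

In Section~\ref{sec:apart} we show that two robots that can travel far can also be moved far apart from each other at constant cost. This lets us work with \emph{coarse plans}, in which one robot moves at a time and keeps a large geodesic distance from the other. Section~\ref{sec:structure} then proceeds in two stages.

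In Stage~1 we reduce the number of moves. If labels are ignored, four moves along near-shortest paths always suffice, but they may deliver the robots to the wrong targets. We compare these unlabelled plans along an optimal plan. This yields either a swap site that both robots visit, or a correctly labelled coarse plan with at most twelve moves.

In Stage~2 we slide each parking spot forward until it comes close to the path of the other robot. If this happens at the start of that path, the parking spot is close to a terminal. Otherwise the two paths form a junction, which is a swap site.

\subsection{From Anchored Plans to an Algorithm}

It remains to find a swap site that nearly minimises the sum of the geodesic distances to the terminals. Close to a vertex of the free space, we recognise swap sites exactly with a graph of constant size, built from connected components inside grid cells. Far from all vertices, a swap is only possible where a square of twice the size fits nearby. Section~\ref{sec:algorithm} gives the details.

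\subparagraph{Relation to previous work.}
From Agarwal et al.~\cite{AHSS24} we take the classification of configurations by a separating axis, the two-move argument of Lemma~\ref{lem:twomoves}, and the use of a graph of sampled configurations joined by two-move plans. They also treat small values of $\OPT$ separately and use \emph{revolving areas}, which are our swap sites far from vertices. Representing a structure by its connected components inside grid cells is a technique that Deryckere, Gudmundsson, van Renssen and Wong~\cite{DGRW26} use to sparsify geometric graphs. Swap sites play the role of the \emph{havens} in the additive approximation of Deligkas et al.~\cite{DEGKR24} for robots on graphs. The exchange step in Lemma~\ref{lem:unlabelled} is standard in unlabelled motion planning, see~\cite{SYZH15}, and the parity argument of Stage~1 is akin to Thomassen's 3-path condition~\cite{Tho90}. We prove every statement of this kind that we need.

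\section{Preliminaries}

\subsection{Input Model}

We write $\|\cdot\|$ for the $L_\infty$ norm. The words \emph{distance} and \emph{diameter} refer to this norm unless stated otherwise. All squares and boxes are axis-parallel. Let $\Box=[-\frac12,\frac12]^2$. The workspace $W$ is compact, and the \emph{free space} of one robot is $F=\{p:p+\Box\subseteq W\}$. Two properties are immediate from this definition.
\begin{description}
\item[Property 1:] A horizontal or vertical segment of length at most $1$ with both endpoints in $F$ lies in $F$.
\item[Property 2:] The complement of $F$ is a union of open unit squares, namely those centred outside $W$.
\end{description}
We denote the Euclidean length of a path $\gamma$ by $|\gamma|$, and the Euclidean geodesic distance in $F$ by $d$. The latter is infinite between different components.

A \emph{configuration} is a pair $c=(a,b)\in F\times F$, and its \emph{mirror image} is $\bar c=(b,a)$. It is \emph{free} if $\|a-b\|\ge1$, and \emph{colliding} otherwise. A plan $\pi$ is a path of free configurations, and $|\pi|$ is its cost. Plans can be reversed and mirrored. The free configurations form a compact polyhedral set, so if a plan from $s$ to $t$ exists then some optimal plan is piecewise linear~\cite{AHSS24}. All paths and plans below are piecewise linear.

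We work in the real RAM with square roots and the floor function, and we use two algorithmic results.

\begin{fact}[\cite{KLPS86,For85,LS87}]\label{fact:free}
The free space of a square translating in a polygon with holes of complexity $n$ is a polygonal set of complexity $O(n)$. It can be computed in $O(n\log n)$ time.
\end{fact}

\begin{fact}[\cite{HS99}]\label{fact:spm}
Given a polygonal domain of complexity $n$ and a source point, one can build in $O(n\log n)$ time a structure that returns the geodesic distance to any query point in $O(\log n)$ time, and a shortest path in $O(n)$ time.
\end{fact}

The set $F$ may have parts of width zero. As usual, we thicken these symbolically when we apply Fact~\ref{fact:spm}. Our own arguments do not assume general position.

\subsection{Pieces and Modes}

Let $Q$ be a closed, possibly degenerate, box with sides of length at most $1$. A \emph{piece} of $Q$ is a connected component of $F\cap Q$. A path is \emph{monotone} if both of its coordinates are weakly monotone.

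\begin{lemma}\label{lem:pieces}
Let $Q$ be as above.
\begin{enumerate}[(a)]
\item At most four pieces of $Q$ touch its boundary. Every other piece is a component of $F$.
\item A shortest path inside a piece is monotone. Hence two points of $F\cap Q$ are joined by a monotone path in $F$ if and only if they lie in the same piece.
\end{enumerate}
\end{lemma}
\begin{proof}
By Property~1, each side of $Q$ meets $F$ in a connected set, which gives (a). A path that is not monotone leaves some horizontal or vertical line and later returns to it. By Property~1, it can be shortened along this line. Finally, a monotone path between two points of $Q$ stays in $Q$.
\end{proof}

Property~1 also implies that each side of $Q$ is crossed by $O(1)$ edges of $F$. Thus the pieces of any $N$ cells of a grid with cell size at most $1$ have total complexity $O(n+N)$, and a plane sweep computes them in $O((n+N)\log(n+N))$ time. Grid cells are always closed.

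For $e\in\{(\pm1,0),(0,\pm1)\}$, a configuration $(a,b)$ has \emph{mode} $e$ if $\langle b-a,e\rangle\ge1$. A free configuration has one mode or two perpendicular modes. In the second case we call it a \emph{corner configuration}. Each mode is a closed condition, so a plan without corner configurations has the same mode throughout.

\begin{lemma}[cf.~\cite{AHSS24}]\label{lem:twomoves}
Let $K$ and $K'$ be pieces, and let $(a,b),(a',b')\in K\times K'$ both have mode $e$. Moving the robots one after the other along shortest paths in $K$ and $K'$, in a suitable order, gives a plan from $(a,b)$ to $(a',b')$ that has mode $e$ throughout. Its cost is at most $\|a-a'\|_1+\|b-b'\|_1$.
\end{lemma}
\begin{proof}
We have $\langle b-a',e\rangle+\langle b'-a,e\rangle\ge2$, so $(a',b)$ or $(a,b')$ has mode $e$. Use it as the intermediate configuration. Both paths are monotone, so the mode is kept during each move and the cost bound holds.
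\end{proof}

A \emph{state} is a non-empty set of the form
\[
X(K,K',e)=\{c\in K\times K': c\text{ has mode }e\},
\]
where $K$ and $K'$ are pieces of cells of the unit grid. By Lemma~\ref{lem:twomoves}, any two configurations of a state are joined by a plan of cost at most $4$.

\begin{lemma}\label{lem:bounded}
If a plan keeps each robot within distance $r$ of its starting point, then some plan with the same endpoints has cost $O(1+r^4)$. If a path in $F$ from $p$ to $q$ stays within distance $r$ of $p$, then $d(p,q)=O(1+r^2)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pieces}(a), each robot meets $O(1+r^2)$ pieces of unit cells. So the plan meets $O(1+r^4)$ states. They are closed and cover the plan, so their intersection graph is connected. Following a simple path in this graph costs at most $4$ per state. The second claim follows in the same way, with pieces in place of states.
\end{proof}

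We say that two free configurations are \emph{near} if a plan of cost $O(1)$ joins them. When $O(1)$ appears in the hypothesis of a lemma, the constant in its conclusion depends only on that constant. All hidden constants are therefore absolute.

\begin{observation}\label{obs:nudge}
There is a constant $\nu$ with the following property. If $p$ lies in a component of $F$ of diameter at least $16$, then for any two points $u,u'$ there is a point $\hat p\in F$ with $d(p,\hat p)\le\nu$ at distance at least $2$ from both $u$ and $u'$.
\end{observation}
\begin{proof}
Follow a path from $p$ until it first reaches distance $8$, and take points on it at distances $0$, $4$ and $8$ from $p$. Each of $u,u'$ is at distance less than $2$ from at most one of these. Lemma~\ref{lem:bounded} bounds their geodesic distance from $p$.
\end{proof}

We fix the constants
\[
D_0=2\nu+2,\qquad D_1=D_0+\nu,\qquad D=121D_1,\qquad \Lambda=10D.
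\]
A configuration $(a,b)$ is \emph{spread} if $\|a-b\|\ge\Lambda$. A component of $F$ is \emph{large} if its diameter is at least $6\Lambda$.

\begin{definition}[Swap site]
A point $w\in F$ is an \emph{$L$-swap site} if, for some $b$, there is a plan of cost at most $L$ from $(w,b)$ to $(b,w)$. For any $w\in F$ we let
\[
f(w)=d(s_A,w)+d(w,t_A)+d(s_B,w)+d(w,t_B).
\]
\end{definition}

\section{Moving the Robots Apart}\label{sec:apart}

Two robots can collide although their geodesic distance is large, because their corners can overlap through a gap that neither robot can pass. We call $a$ and $b$ \emph{linked} if $\|a-b\|<1$ and a monotone path in $F$ joins them. Linked points satisfy $d(a,b)<2$. We first show that collisions between unlinked points can be resolved locally. We then use this to reach spread configurations.

\subsection{Collisions through a gap}

\begin{lemma}\label{lem:gap}
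Let $(a(\tau),b(\tau))$, $0\le\tau\le1$, be a path of colliding configurations. If $a(0)$ and $b(0)$ are not linked, then $\|b(\tau)-b(0)\|<1$ for all $\tau$.
\end{lemma}
\begin{proof}
Write $a=a(0)$ and $b=b(0)$. By Property~1 they differ in both coordinates. After reflecting, $a$ is the lower left and $b$ the upper right corner of a box $Q$ with sides shorter than $1$. An open unit square that meets $Q$ contains a corner of $Q$. If the square avoids $F$, this corner is the upper left or the lower right one. Let $U_1$ and $U_2$ be the unions of the squares of these two kinds. By Property~2, they cover $Q\setminus F$. Within $Q$, the set $U_1$ is closed under moving up or left, and $U_2$ is closed under moving down or right.

We claim that $U_1$ and $U_2$ intersect. Consider the chords of $Q$ of slope $-1$. On each chord, $U_1$ is an initial part and $U_2$ is a final part, so the chord meets at most one piece of $Q$. The map $(x,y)\mapsto x+y$ therefore sends the pieces to finitely many disjoint closed intervals. There are at least two pieces, since $a$ and $b$ are not linked. Hence some chord misses $F$ and is covered by $U_1\cup U_2$. Its lower right endpoint is not in $U_1$, as otherwise $a$ or $b$ would be. Similarly, its other endpoint is not in $U_2$. Both sets are open, and the claim follows.

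So there are intersecting squares $S_i=(x_i,x_i+1)\times(y_i,y_i+1)$, for $i=1,2$, that avoid $F$, where $S_1$ contains the upper left and $S_2$ the lower right corner of $Q$. Since they intersect, $x_2<x_1+1$ and $y_1<y_2+1$. Since they contain neither $a$ nor $b$, the coordinatewise inequalities
\begin{equation}\label{eq:gap}
a(\tau)\le(x_2,y_1)\qquad\text{and}\qquad b(\tau)\ge(x_1+1,y_2+1)
\end{equation}
hold for $\tau=0$. Whenever they hold, $\|a(\tau)-b(\tau)\|<1$ gives
\[
a(\tau)\in(x_1,x_2]\times(y_2,y_1],\qquad b(\tau)\in[x_1+1,x_2+1)\times[y_2+1,y_1+1).
\]
A point sufficiently close to $a(\tau)$ then lies in $S_2$ if its $x$-coordinate exceeds $x_2$, and in $S_1$ if its $y$-coordinate exceeds $y_1$. The symmetric statement holds for $b(\tau)$. Thus the set of times that satisfy~\eqref{eq:gap} is open as well as closed, and so it is $[0,1]$. It follows that $b(\tau)$ stays in a box with sides shorter than $1$.
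\end{proof}

We use the following standard form of planar duality (the Hex theorem, see~\cite{Gal79}). Let $O$ be a relatively open semilinear subset of a convex quadrilateral. If $O$ contains no path between two opposite sides, then its complement contains a path between the other two sides.

\begin{lemma}\label{lem:dodge}
Let $(\alpha,\beta)$ be a plan that starts at $(a,b)$ and ends when $B$ first reaches distance $1$ from $b$. Let $\gamma$ be a path in $F$ from $a$ to a point $a'$ with $\|a'-b\|\ge2$, and suppose that no point of $\gamma$ is linked to $b$. Then there is a plan from $(a,b)$ to $(a',b)$ in which $A$ stays on $\alpha\cup\gamma$ and $B$ stays on $\beta$.
\end{lemma}
\begin{proof}
Parameterise all three paths by $[0,1]$. Let $\Gamma(\sigma)=\gamma(\sigma)$ for $\sigma\ge0$ and $\Gamma(\sigma)=\alpha(-\sigma)$ for $\sigma\le0$. A point of the trapezoid $\{(\sigma,\tau):0\le\tau\le1,\ -\tau\le\sigma\le1\}$ represents the configuration $(\Gamma(\sigma),\beta(\tau))$. Let $O$ be the set of points that represent colliding configurations.

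A point of $O$ on the bottom side is an unlinked pair with $B$ at $b$. On the top side, $B$ is at distance $1$ from $b$. By Lemma~\ref{lem:gap}, no path in $O$ joins these sides. Hence a free path joins the left side to the right side. The left side is free because it is the plan $(\alpha,\beta)$. The right side is free because $\|a'-b\|\ge2$. So a free path joins $(0,0)$ to $(1,0)$.
\end{proof}

\subsection{Reaching a spread configuration}

The next lemma says that, in a corner configuration, linked collisions cannot trap both robots.

\begin{lemma}\label{lem:corner}
Let $(a,b)$ be a corner configuration. Let $o$ be a point in the component of $a$, at distance at least $1$ from both $a$ and $b$. Then $F$ contains a path from $a$ to $o$ with no point linked to $b$, or a path from $b$ to $o$ with no point linked to $a$. Its length is $O(1+d(a,o))$.
\end{lemma}
\begin{proof}
Let $d_1$ be the geodesic distance in $F$ under the $L_1$ norm. By exchanging the robots, assume that $d_1(a,o)\le d_1(b,o)$. By translating and reflecting, assume that $b=(0,0)$ and $a=(x_a,y_a)\ge(1,1)$. Let $\gamma$ be an $L_1$-shortest path from $a$ to $o$. We are done unless some point of $\gamma$ is linked to $b$.

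\emph{Case 1: some $p\in\gamma$ is linked to $b$ and has $\|p-a\|\ge1$.} Since $\|p\|<1$, the point $p$ satisfies $x\le x_a-1$ or $y\le y_a-1$. The point $b$ satisfies both inequalities. Hence the monotone path from $b$ to $p$ stays at distance at least $1$ from $a$. Continue this path along $\gamma$ from $p$ to $o$. Suppose that a point $q$ of the second part is linked to $a$. Then $d_1(a,q)=\|a-q\|_1$, so the part of $\gamma$ from $a$ to $q$ is monotone. This gives $\|p-a\|\le\|q-a\|<1$, a contradiction. So we have the required path from $b$. Its length is at most $2+d_1(a,o)$.

\emph{Case 2: every point of $\gamma$ linked to $b$ is at distance less than $1$ from $a$.} We show that this case cannot occur. Take the supremum of the parameters at which $\gamma$ is linked to $b$, and let $p$ be the corresponding point. By continuity, $\|p\|\le1$, $\|p-a\|\le1$ and $d_1(b,p)\le2$. If $\|p\|<1$, then $p\ne o$, and some unit box contains $b$ and a neighbourhood of $p$. By Lemma~\ref{lem:pieces}(b), the points of $\gamma$ just after $p$ would be linked to $b$ as well. Hence $\|p\|=1$. Since $p\ge a-(1,1)\ge(0,0)$, we may assume by symmetry that $p$ has $y$-coordinate $1$.

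Let $\gamma'$ be the part of $\gamma$ from $a$ to $p$. Its $L_1$-length is
\[
d_1(a,o)-d_1(p,o)\le d_1(b,o)-d_1(p,o)\le d_1(b,p)\le2.
\]
It starts and ends at height at least $1$, and it contains a point linked to $b$, which lies below height $1$. So $\gamma'$ leaves the line $y=1$ and returns to it. As $\gamma'$ is shortest, Property~1 implies that these two points are more than $1$ apart. Thus the $x$-range of $\gamma'$ is longer than $1$. Since $\|p-a\|\le1$, the path is not $x$-monotone, and so it leaves some vertical line and returns to it. By the same argument, its $y$-range is longer than $1$. Its $L_1$-length then exceeds $2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $c$ be a free configuration in which each robot lies in a large component. In each of the following cases, $c$ is near a spread configuration.
\begin{enumerate}[(a)]
\item $c$ is a corner configuration and, for each robot, some plan of cost $O(1)$ from $c$ takes that robot to distance $1$ from its position in $c$.
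\item Some plan from $c$ takes a robot to distance $3\Lambda$ from its position in $c$.
\item $c$ is near $\bar c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $c=(a,b)$, and assume that $\|a-b\|<\Lambda$. By Lemma~\ref{lem:bounded}, there is a point $o$ with $\|o-a\|=2\Lambda$ and $d(a,o)=O(1)$. Then $\|o-b\|>\Lambda$. Apply Lemma~\ref{lem:dodge} to the path from Lemma~\ref{lem:corner}, exchanging the roles of the robots if necessary. We obtain a plan from $c$ to $(o,b)$ or to $(a,o)$, and both of these are spread. The robots stay within distance $O(1)$ of their starting points, so Lemma~\ref{lem:bounded} applies.

(b) Stop the plan when a robot, say $A$, first reaches distance $3\Lambda$. By Lemma~\ref{lem:bounded}, all configurations on it are near each other, so assume that none is spread. Then $B$ ends at distance more than $\Lambda$ from its start. Both paths thus have diameter at least $2$, and any corner configuration on the plan satisfies (a). If there is no corner configuration, the plan has one mode $e$ throughout. Follow it to a time at which the position $b$ of $B$ maximises $\langle b,e\rangle$. With $B$ parked there, $A$ can move along its entire path without losing mode $e$. That path contains a point at distance at least $\Lambda$ from $b$. Lemma~\ref{lem:bounded} again bounds the cost.

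(c) The configurations $c$ and $\bar c$ have no common mode, so a plan of cost $O(1)$ between them contains a corner configuration $c'$. Then $c'$ is near $\bar c'$. Going from $c'$ to $\bar c'$ displaces each robot by at least $1$, so $c'$ satisfies (a).
\end{proof}

\section{The Structure of Near-Optimal Plans}\label{sec:structure}

In this section we prove the following theorem.

\begin{theorem}\label{thm:structure}
There is a constant $L$ such that every feasible instance satisfies at least one of the following.
\begin{enumerate}[(i)]
\item Some $(Z_0,O(1))$-anchored plan from $s$ to $t$ has cost at most $\OPT+O(1)$.
\item Some $L$-swap site $w$ has $f(w)\le\OPT+O(1)$. Moreover, for every $O(1)$-swap site $w'$ with $f(w')<\infty$, some $(Z_0\cup\{w'\},O(1))$-anchored plan from $s$ to $t$ has cost at most $f(w')+O(1)$.
\end{enumerate}
\end{theorem}

\subsection{Coarse plans}

A \emph{coarse plan with margin $E$} is a sequence of moves. In each move, one robot is parked and the other follows a path in $F$ whose \emph{geodesic} distance from the parked robot is at least $E$. Its cost is the total length of the paths. A coarse plan may contain collisions.

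We merge consecutive moves of the same robot, so that the robots alternate. A coarse plan with $m$ moves then has \emph{spots} $p_0,\dots,p_{m+1}$. In move $i$, one robot is parked at $p_i$ and the other follows a path $\gamma_i$ from $p_{i-1}$ to $p_{i+1}$. The robots start at $p_0,p_1$ and end at $p_m,p_{m+1}$.

\begin{lemma}\label{lem:realise}
Consider a coarse plan with $O(1)$ moves and margin $D_0$, in which each robot lies in a large component. Suppose that the robots are at distance at least $2$ from each other at the start and at the end. Then there is a plan with the same endpoints whose cost is larger by at most $O(1)$, and which is $(\{p_0,\dots,p_{m+1}\},O(1))$-anchored.
\end{lemma}
\begin{proof}
Append moves of length zero until $m\ge3$. For $i=2,\dots,m-1$ in turn, use Observation~\ref{obs:nudge} to replace $p_i$ by a point at distance at least $2$ from the current $p_{i-1}$ and $p_{i+1}$. Extend the paths to the new spots by geodesics of length at most $\nu$. Consecutive spots are now at distance at least $2$, and the margin is at least $D_0-2\nu=2$. In particular, no point of $\gamma_i$ is linked to $p_i$.

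Fix a move $i$, and let $N$ be the open square of side length $4$ centred at $p_i$. The path $\gamma_i$ starts and ends outside $N$, and its parts outside $N$ cause no collision. The boundary of $N$ consists of $16$ unit segments. By Property~1, we can shortcut $\gamma_i$ from any visit to such a segment to its last visit. So we may assume that $\gamma_i$ enters $N$ at most $16$ times.

Each passage through $N$ starts and ends at distance $2$ from $p_i$. While the moving robot waits at the start of the passage, the parked robot can travel to distance $1$ from $p_i$. Lemma~\ref{lem:dodge} therefore gives a plan that carries out the passage and returns the parked robot to $p_i$. By Lemma~\ref{lem:bounded}, we can choose it to have cost $O(1)$. Throughout the move, the parked robot stays within distance $O(1)$ of $p_i$.
\end{proof}

\begin{lemma}\label{lem:unlabelled}
Let $c=(p,q)$ and $c'=(p',q')$ be spread configurations with all four points in one component. There is a coarse plan $U(c,c')$ from $c$ to either $c'$ or $\bar c'$ that has margin $D$, at most four moves, all spots in $\{p,q,p',q'\}$, and cost at most $d(p,p')+d(q,q')+8D$.
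\end{lemma}
\begin{proof}
We first show that if $d(p,q)\ge4D$ and $d(p',q)\ge4D$, then the occupied set can be changed from $\{p,q\}$ to $\{p',q\}$ with at most two moves and cost at most $d(p,p')+2D$. Let $\gamma$ be a shortest path from $p$ to $p'$. If $d(q,\gamma)\ge D$, one move along $\gamma$ suffices. Otherwise, let $z\in\gamma$ satisfy $d(q,z)<D$. The robot at $q$ takes a shortest path to $z$ and then follows $\gamma$ to $p'$. Next, the robot at $p$ follows $\gamma$ to $z$ and then takes a shortest path to $q$. Since $d(p,z)>3D$, $d(p',z)>3D$ and $\gamma$ is a shortest path, both moves have margin $3D$.

If $d(p',q)\ge4D$, we apply this step twice, passing through $\{p',q\}$. If $d(p,q')\ge4D$, we pass through $\{p,q'\}$ instead. Otherwise we move $p$ to $q'$ and then $q$ to $p'$ along shortest paths. This costs less than $8D$. The margin is at least $6D$, because $d(p,q)\ge10D$ and $d(p',q')\ge10D$.
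\end{proof}

We call $U(c,c')$ \emph{even} if it ends at $c'$, and \emph{odd} if it ends at $\bar c'$. We take $U(c,c)$ to be the empty plan, which is even.

\subsection{Proof of Theorem~\ref{thm:structure}}

Let $\pi$ be an optimal plan. If a robot stays within distance $6\Lambda$ of its source, then $\pi$ itself satisfies (i). So assume that both paths have diameter more than $6\Lambda$. Then both robots lie in large components. Moreover, every configuration on $\pi$ satisfies Lemma~\ref{lem:spread}(b), by following $\pi$ forwards or backwards.

Cut $\pi$ into $k\ge1$ parts of cost at most $1$. Choose spread configurations $c_0,\dots,c_k$ near the successive endpoints of the parts. Thus $c_0$ is near $s$, $c_k$ is near $t$, and $c_j$ is near $c_{j+1}$. By Lemma~\ref{lem:realise}, statement (i) follows if we find a coarse plan from $c_0$ to $c_k$ with $O(1)$ moves, margin $D_0$ and cost at most $\OPT+O(1)$, all of whose spots are within distance $O(1)$ of $Z_0$.

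If the robots lie in different components, two moves along shortest paths form such a coarse plan. From now on, they lie in the same component.

We can already prove the second part of (ii). Let $w'$ be an $O(1)$-swap site with $f(w')<\infty$. By Lemma~\ref{lem:spread}(c), there is a spread configuration $c$ that is near $\bar c$ and has both points within geodesic distance $O(1)$ of $w'$. Apply Lemma~\ref{lem:realise} to $U(c_0,c)$ and to the reverse of $U(c_k,c)$. The first plan ends, and the second starts, in $\{c,\bar c\}$, so we can join them at cost $O(1)$. Adding the plans from $s$ to $c_0$ and from $c_k$ to $t$ gives the required anchored plan of cost at most $f(w')+O(1)$.

It remains to find either a coarse plan as described above, or an $O(1)$-swap site $w$ with $f(w)\le\OPT+O(1)$. We find swap sites in two places below, and $L$ is the larger of the two resulting constants.

\paragraph*{Stage 1: Reducing to twelve moves.}
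Suppose that $U(c_j,c_{j+1})$ is odd for some $j$. It has cost $O(1)$, so by Lemma~\ref{lem:realise} the configuration $c_j$ is near $\bar c_{j+1}$, and hence near $\bar c_j$. The position $w$ of $A$ in $c_j$ is therefore an $O(1)$-swap site. The two points of $c_j$ are at geodesic distance $O(1)$, so both paths of $\pi$ pass within geodesic distance $O(1)$ of $w$. Thus $f(w)\le\OPT+O(1)$, and we are done.

So assume that every $U(c_j,c_{j+1})$ is even. Let $u_j\in\{0,1\}$ be the parity of $U(c_0,c_j)$, and let $v_j$ be the parity of $U(c_j,c_k)$. We have $u_0=v_k=0$.
\begin{itemize}
\item If $u_j=v_j$ for some $j$, concatenate $U(c_0,c_j)$ and $U(c_j,c_k)$, mirroring the second plan if both are odd.
\item Otherwise $v_j=1-u_j$ for all $j$, so $u_k=1$. Choose $j$ with $u_j=0$ and $u_{j+1}=1$. Then $v_{j+1}=0$. Concatenate the three even plans $U(c_0,c_j)$, $U(c_j,c_{j+1})$ and $U(c_{j+1},c_k)$.
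\end{itemize}
By Lemma~\ref{lem:unlabelled}, each of these plans costs at most $O(1)$ more than the corresponding portion of $\pi$. In both cases we obtain a coarse plan from $c_0$ to $c_k$ with margin $D$, at most twelve moves, and cost at most $\OPT+O(1)$.

\paragraph*{Stage 2: Sliding the spots.}
Let $\ell=4D_1$. We modify the coarse plan in rounds, without increasing its cost. We maintain an index $i$, initially $2$, such that $p_0,\dots,p_{i-1}$ are within distance $O(1)$ of $Z_0$. Each round either finds the desired swap site, or decreases $m-i$ and reduces the margin by at most $3\ell$. We stop when $i\ge m$. There are at most ten rounds, so the margin never drops below $D-30\ell=D_1$. If we stop with $i\ge m$, then all spots are within distance $O(1)$ of $Z_0$, because $p_m$ and $p_{m+1}$ are the points of $c_k$. In that case (i) holds.

Consider a round with $i\le m-1$ and current margin $E$, and let $E'=E-3\ell\ge D_1$. We first shortcut $\gamma_i$. Let $q_0=p_{i-1}$, and let $q_{j+1}$ be the last point along $\gamma_i$ within geodesic distance $\ell$ of $q_j$. This process ends with $q_r=p_{i+1}$ for some $r$. Replace $\gamma_i$ by the shortest paths from $q_j$ to $q_{j+1}$, which we call \emph{hops}. The new $\gamma_i$ is no longer than the old one. Each of its points is within geodesic distance $\ell/2$ of an endpoint of its hop, so $d(p_i,\gamma_i)\ge E-\ell/2>E'$. By construction,
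\begin{equation}\label{eq:induced}
d(q_j,q_{j'})>\ell\qquad\text{whenever }|j-j'|\ge2.
\end{equation}

The robot at $p_i$ arrived along $\gamma_{i-1}$ and will leave along $\gamma_{i+1}$. Suppose first that $d(\gamma_i,\gamma_{i+1})\ge E'$. Then we can execute $\gamma_{i+1}$ before $\gamma_i$ with margin $E'$. Now $\gamma_{i+1}$ merges with $\gamma_{i-1}$, and $\gamma_i$ merges with $\gamma_{i+2}$ if that move exists. This decreases $m$, leaves $p_0,\dots,p_{i-1}$ unchanged, and ends the round.

Otherwise, let $p$ be the first point of $\gamma_{i+1}$ with $d(p,\gamma_i)=E'$, and let $v\in\gamma_i$ satisfy $d(p,v)=E'$. Since $d(p,p_{i+1})\ge E$, we have $d(v,p_{i+1})\ge3\ell$. There are two cases.

\emph{Case 1: $d(v,p_{i-1})\le2\ell$.} Transfer the part of $\gamma_{i+1}$ before $p$ to the end of $\gamma_{i-1}$, so that $p$ becomes the new spot $p_i$. The transferred part has geodesic distance at least $E'$ from $\gamma_i$, which contains $p_{i-1}$. So the new coarse plan has margin $E'$. As $d(p,p_{i-1})\le D$, we can increase $i$ and end the round.

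\emph{Case 2: $d(v,p_{i-1})>2\ell$.} We show that there is a swap site close to $v$. Let $v$ lie on the hop from $q_j$ to $q_{j+1}$. Both ends of $\gamma_i$ are at geodesic distance more than $2\ell$ from $v$, so $2\le j\le r-3$. Let $q=q_{j-2}$ and $q'=q_{j+3}$. By~\eqref{eq:induced}, the part of $\gamma_i$ from $v$ onwards has geodesic distance more than $\ell/2=2D_1$ from $q$. The same holds for $q'$ and the part of $\gamma_i$ up to $v$.

On a shortest path from $v$ to $p$, let $z$ be the point with $d(v,z)=D_1$. Then $d(z,\gamma_i)\ge E'-d(p,z)=D_1$. The path from $v$ to $z$ has geodesic distance more than $D_1$ from both $q$ and $q'$. Hence the following three moves have margin $D_1$ and cost $O(1)$, and they exchange two robots placed at $q$ and $q'$:
\begin{enumerate}
\item the robot at $q$ follows $\gamma_i$ to $v$ and continues to $z$;
\item the robot at $q'$ follows $\gamma_i$ backwards to $q$;
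\item the robot at $z$ returns to $v$ and follows $\gamma_i$ to $q'$.
\end{enumerate}
By Observation~\ref{obs:nudge}, there is a point $w$ with $d(q,w)\le\nu$ and $\|w-q'\|\ge2$. Replace the spot $q$ by $w$, extending the first two paths accordingly. The margin is still at least $D_1-\nu=D_0$. By Lemma~\ref{lem:realise}, $w$ is an $O(1)$-swap site.

In our coarse plan from $c_0$ to $c_k$, one robot visits $v$ and the other visits $p$. Both points are within geodesic distance $O(1)$ of $w$. Hence $f(w)\le\OPT+O(1)$. This completes the proof of Theorem~\ref{thm:structure}.\qed

\section{From Anchored Plans to an Approximation Algorithm}\label{sec:algorithm}

We need one geometric primitive.

\begin{lemma}\label{lem:primitive}
Let $K,K'$ be pieces of total complexity $N$, and let $e,e'$ be perpendicular modes. Given $c\in K\times K'$ with mode $e$, one can find in $O(N\log N)$ time a configuration $c^*\in K\times K'$ with both modes that minimises $\|c^*-c\|_1$, or report that none exists.
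\end{lemma}
\begin{proof}
Assume that $e=(1,0)$, $e'=(0,1)$, and that $c$ does not have mode $e'$. Let $c'$ have both modes. The plan of Lemma~\ref{lem:twomoves} from $c$ to $c'$ keeps mode $e$ and is monotone in all four coordinates. So it contains a configuration $(a,b)$ with $y_b=y_a+1$ that is no farther from $c$ than $c'$ is. We may therefore impose this equation.

The horizontal lines through the vertices of $K$ and of $K'-(0,1)$ partition the plane into $O(N)$ lines and open slabs. By Property~1, a horizontal line meets each of the two sets in a segment or not at all. Within one line or slab, the closure of each set is thus empty or a possibly degenerate trapezoid. A sweep computes these trapezoids, and for each line or slab we solve a linear program of constant size.
\end{proof}

A configuration of $K\times K'$ with one prescribed mode can be found, if it exists, by taking extreme points of $K$ and $K'$. Together with Lemma~\ref{lem:primitive}, this lets us find a configuration with any prescribed set of modes, or report that none exists, in $O(N\log N)$ time.

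\subsection{Finding a swap site}

Let $L$ be the constant of Theorem~\ref{thm:structure}, and let $\rho=2L+5$. Let $F_2$ be the set of upper right corners of closed unit squares contained in $F$. It is a translate of the free space of a $2\times2$ square in $W$, so Fact~\ref{fact:free} applies to it. Every point of $F_2$ is a $4$-swap site, since two robots at opposite points of the boundary of a unit square can move halfway around it together.

\begin{lemma}\label{lem:wide}
Let $w$ be an $L$-swap site with no vertex of $F$ within Euclidean distance $\rho$. Then $d(w,F_2)\le L+1$.
\end{lemma}
\begin{proof}
In this proof all distances are Euclidean. Let $\Omega$ be the closed disc of radius $\rho$ centred at $w$, and let $C$ be the component of $F\cap\Omega$ that contains $w$. During the swap, both robots stay within distance $L$ of $w$, and so they stay in $C$. The vector $b-a$ between them turns into its negative without vanishing. Hence it is parallel to any given line at some time.

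The edges of $F$ meet $\Omega$ in disjoint chords, and $C$ is not contained in a line. So $C$ is convex, and it is obtained from $\Omega$ by removing disjoint caps of the form $\{p\in\Omega:\langle n_i,p-w\rangle>h_i\}$, with unit normals $n_i$ and $h_i\ge0$. At most two caps have $h_i<L+2$. Indeed, among three normals, two form an angle of at most $120^\circ$. The point at distance $2L+4$ from $w$ along their bisector would lie in both caps.

Let $n_1$ and $n_2$ be the normals of these caps. If there is only one such cap, we use its normal twice, and if there is none, we choose them arbitrarily. By convexity and $\|b-a\|\ge1$, the set $C$ contains, within distance $L$ of $w$, a translate of each of the vectors $(1,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$.

If the $x$-coordinates of $n_1$ and $n_2$ are both non-negative, sweep the vertical unit segment to the left by $1$. This increases neither $\langle n_1,\cdot\rangle$ nor $\langle n_2,\cdot\rangle$, so the resulting unit square avoids both caps. A symmetric argument applies if the $x$-coordinates are both non-positive, or if the $y$-coordinates weakly agree in sign. In the remaining case, $n_1$ and $-n_2$ lie in the same open quadrant. Take the diagonal segment that points into this quadrant. Over the unit square with this diagonal, each $\langle n_i,\cdot\rangle$ is maximised at an endpoint of the diagonal. So this square avoids both caps as well.

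In all cases the square lies within distance $L+1$ of $w$, so it also avoids the other caps. It is therefore contained in the convex set $C$.
\end{proof}

\begin{lemma}\label{lem:site}
In $O(\eps^{-2}n\log n)$ time one can compute a set $S$ of $O(1)$-swap sites, together with their values of $f$, with the following property. For every $L$-swap site $w$ with $f(w)<\infty$, some $w'\in S$ has $f(w')\le(1+\eps)f(w)+O(1)$.
\end{lemma}
\begin{proof}
We apply Fact~\ref{fact:spm} to each terminal, after which $f$ can be evaluated in $O(\log n)$ time. We add two kinds of points to $S$.

\emph{Sites close to a vertex.} For each unit cell that contains a vertex of $F$, define its \emph{window} as the set of unit cells within distance $\rho+L$ of it. Consider the states formed by those pieces of the window that touch the boundary of their cell. By Lemma~\ref{lem:pieces}(a), there are $O(1)$ such states. We compute their intersection graph. Whenever $X(K,K',e)$ is connected in this graph to its mirror image $X(K',K,-e)$, we pick $(a,b)\in X(K,K',e)$ and add $a$ to $S$. Crossing a state costs at most $4$, so $a$ is an $O(1)$-swap site.

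Let $w$ be an $L$-swap site within Euclidean distance $\rho$ of a vertex. Its swap takes place inside the corresponding window. The component of $w$ has diameter at least $1$, so every piece met by the swap touches the boundary of its cell. Hence a state containing the first configuration of the swap is connected to its mirror image. We therefore add a point of a piece containing $w$, and its value of $f$ is at most $f(w)+8$.

For the running time, note that two distinct pieces of unit cells can only intersect in a common side or corner of their cells. By Property~1, a non-empty intersection is the unique piece of this degenerate box. Testing whether two states intersect thus amounts to finding a configuration with prescribed modes in a product of two pieces. There are $O(n)$ windows and each cell belongs to $O(1)$ of them. By Lemma~\ref{lem:primitive}, the total time is $O(n\log n)$.

\emph{Sites far from all vertices.} By Lemma~\ref{lem:wide}, it suffices to approximate the minimum of $f$ over $F_2$. Decompose $F_2$ into $O(n)$ closed, possibly degenerate, triangles. A triangle $\Delta$ lies in $F$, so $f$ is either infinite on $\Delta$, in which case we skip it, or $4$-Lipschitz on $\Delta$ in the Euclidean norm.

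Let $p$ be the point of $\Delta$ that is closest to $s_A$ in the Euclidean norm, and let $x$ minimise $f$ over $\Delta$. By convexity, $\|x-p\|_2\le\|x-s_A\|_2\le f(x)$. Hence $f(x)\le f(p)\le5f(x)$, and $x$ is within distance $f(p)$ of $p$. Cover this neighbourhood of $p$ by $O(\eps^{-2})$ cells of side length $\eps f(p)/30$. From each cell that meets $\Delta$, add one point of $\Delta$ to $S$. The point $w'$ from the cell of $x$ has
\[
f(w')\le f(x)+4\sqrt2\cdot\eps f(p)/30\le(1+\eps)f(x).
\]
Evaluating $f$ at all these points takes $O(\eps^{-2}n\log n)$ time.
\end{proof}

\subsection{Searching the anchored plans}

Let $Z\supseteq Z_0$ be a set of at most five points, and let $0<h\le\frac14$ and $r\ge h$. We define a weighted graph $H(Z,r,h)$.

\subparagraph*{Nodes.}
Take the cells of the grid of side length $h$ that contain a point within distance $r$ of $Z$. Keep those pieces that touch the boundary of their cell or contain $s_A$ or $s_B$. By Lemma~\ref{lem:pieces}(a), we keep $O((r/h)^2)$ pieces, and these include every piece of these cells that a robot can reach. For each ordered pair $K,K'$ of kept pieces and each non-empty set of modes, choose one configuration of $K\times K'$ that has all these modes, if there is one. The nodes are the chosen configurations, together with $s$ and $t$.

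\subparagraph*{Edges.}
The weight of the edge between two nodes is the minimum cost of a plan between them that moves one robot and then the other. It is infinite if there is no such plan. With one robot parked, the other moves in $F$ minus an open $2\times2$ square, which is a polygonal set of complexity $O(n)$. So four applications of Fact~\ref{fact:spm} give the weight and the corresponding plan.

\medskip
There are $O((r/h)^4)$ nodes. We can therefore build the graph and find a shortest path from $s$ to $t$ in $O((r/h)^8n\log n)$ time. Every path of finite weight gives a plan whose cost is that weight.

\begin{observation}\label{obs:short}
Let a plan of cost at most $\frac14$ start in mode $e$ and end in mode $e'$. If its endpoints have no common mode, then $e$ and $e'$ are perpendicular, and some configuration on the plan has both modes.
\end{observation}
\begin{proof}
The vector $b-a$ changes by at most $\frac14$, so two opposite modes cannot both occur. Hence $e$ and $e'$ are perpendicular and are the only modes that occur. The two closed sets of times at which they hold cover an interval, so they intersect.
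\end{proof}

\begin{lemma}\label{lem:graph}
Let $\pi$ be a plan from $s$ to $t$. Suppose that $\pi$ is $(Z,r-2)$-anchored, or that both robots stay within distance $r$ of $Z$. Then $H(Z,r,h)$ contains a path from $s$ to $t$ of weight at most $|\pi|+16h(4|\pi|+1)$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:short}, we can cut $\pi$ into at most $2(4|\pi|+1)$ parts of cost at most $\frac14$, such that the two endpoints of each part have a common mode. Call an endpoint \emph{retained} if both of its robots are within distance $r$ of $Z$. Round $s$ and $t$ to themselves. Round every other retained endpoint to a node that lies in the same pair of pieces and has all its modes. Each robot is joined to its rounded position by a path of length at most $2h$ inside a cell. It suffices to show that the edge between two consecutive rounded endpoints has weight at most $8h$ more than the portion of $\pi$ between them. Extend both paths of this portion to the rounded positions, which adds at most $8h$ to their total length.

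Suppose that the portion is a single part. Each extended path lies in a box with sides at most $\frac14+2h\le1$, and hence in one piece. The two nodes have a common mode, so Lemma~\ref{lem:twomoves} gives a two-move plan that is no longer than the extended paths.

Otherwise the portion contains endpoints that are not retained, so $\pi$ is $(Z,r-2)$-anchored. At each such endpoint, one robot is farther than $r$ from $Z$. On both adjacent parts, this robot is farther than $r-\frac14$ from $Z$, and so the other robot is within $r-2$. It follows that the same robot is the far one throughout the portion. The two extended paths are then at distance at least $\frac74-2h>1$ from each other, and the robots can follow them one after the other.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\kappa$ be a sufficiently large absolute constant, and let $R=\kappa/\eps$. The algorithm has three steps.

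\textbf{Step 1: Choosing the anchors.} Compute $F$, $F_2$ and the set $S$ of Lemma~\ref{lem:site}. Let $Z$ consist of $Z_0$ and, if $S$ is non-empty, a point of $S$ that minimises $f$.

\textbf{Step 2: The main graph.} Build $H_1=H(Z,R+2,\eps/128)$.

\textbf{Step 3: A graph for short plans.} Let $K_A$ be the piece of $s_A+\Box$ that contains $s_A$, and define $K_B$ likewise. Choose any mode $e$ of $s$ and any mode $e'$ of $t$. If they are perpendicular, apply Lemma~\ref{lem:primitive} to $K_A$, $K_B$ and $s$. If it returns a configuration $c^*$, let $u=\|c^*-s\|_1+\|t-s\|_1$. If $0<u<1$, build $H_2=H(Z_0,2u,\eps u/100)$.

We return the plan given by the lightest path from $s$ to $t$ in the graphs that were built. If there is no path of finite weight, we report that no plan exists. In both graphs $r/h=O(\eps^{-2})$, so the running time is $O(\eps^{-16}n\log n)$. Any plan that we return is collision-free. It remains to show that, for a feasible instance, one of the graphs contains a light path.

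\emph{The case $\OPT\ge\frac14$.} We claim that some $(Z,R)$-anchored plan $\pi$ from $s$ to $t$ has cost at most $(1+2\eps)\OPT$. If $\OPT\le R$, an optimal plan has this property. Otherwise, Theorem~\ref{thm:structure} and Lemma~\ref{lem:site} give a $(Z,\kappa)$-anchored plan of cost at most $(1+\eps)\OPT+\kappa$, provided that $\kappa$ is large enough. Since $\kappa=\eps R<\eps\OPT$, the claim follows. As $|\pi|\ge\frac14$, Lemma~\ref{lem:graph} gives a path in $H_1$ of weight at most
\[
|\pi|+\tfrac{\eps}{8}\cdot8|\pi|=(1+\eps)|\pi|\le(1+5\eps)\OPT.
\]

\emph{The case $\OPT<\frac14$.} An optimal plan stays in $K_A\times K_B$. If $s$ and $t$ have a common mode, then by Lemma~\ref{lem:twomoves} the edge between them in $H_1$ has weight $\OPT$. Otherwise, by Observation~\ref{obs:short}, $e$ and $e'$ are perpendicular and the optimal plan contains a configuration with both modes. So $c^*$ exists, and $0<u\le2\sqrt2\,\OPT<1$. Applying Lemma~\ref{lem:twomoves} from $s$ to $c^*$ and from $c^*$ to $t$ gives
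\[
\OPT\le\|c^*-s\|_1+\|t-c^*\|_1\le2u.
\]
In an optimal plan, both robots therefore stay within distance $2u$ of $Z_0$. By Lemma~\ref{lem:graph}, $H_2$ contains a path of weight at most $\OPT+32\eps u/100\le(1+\eps)\OPT$.

Running the algorithm with $\eps/5$ in place of $\eps$ proves the first statement of the theorem. Any fixed $\eps$ gives the second.\qed

\section{Concluding Remarks}

We showed that a near-optimal motion of two unit squares can be computed in $O(n\log n)$ time for every fixed $\eps$. This removes a factor of $n$ from the approximation scheme of~\cite{AHSS24} and, for two unit squares, improves the quadratic feasibility bound of~\cite{SS91}.

Two questions remain. First, does Theorem~\ref{thm:structure} extend to $k$ squares, with a number of anchors that depends only on $k$? The first obstacle is Lemma~\ref{lem:dodge}. A single collision through a gap is confined to a small region, but several robots might take turns in blocking another one over a long distance.

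Second, is there a near-linear time approximation scheme for the makespan of two squares? The exact problem is NP-hard~\cite{ABHSS25}. Our transformations rely on waiting being free, so they do not apply directly.

\section{AI statement}

The results and the text of this paper were produced by an AI system. The proofs have not been refereed or formally verified.

\end{document}
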